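\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\kk{\Bbbk}
\newcommand\E{\mathcal{E}}
\newcommand\A{\mathcal{A}}
\newcommand\RR{\mathcal{R}}
\newcommand\Rrat{\mathcal{R}_{\mathrm{rat}}}
\newcommand\W{\mathcal{W}}
\newcommand\U{\mathcal{U}}
\newcommand\V{\mathcal{V}}
\newcommand\CC{\mathcal{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\p{\partial}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\rank{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

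\begin{document}

\title[Relative differential invariants without transitivity]{Finite generation of relative differential invariants without transitivity or algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finiteness theorem of Kruglikov and Schneider concerns polynomial relative differential invariants of transitive algebraic pseudogroups. We remove both assumptions on the action. For any family of point symmetries, the relative invariants are generated by finitely many invariants and derivations after one localization. The only condition is that the underlying line bundles lie in a finitely generated group, and this is necessary even in the transitive algebraic case. On the jets of submanifolds of $M$ the weight lattice has rank at most $\dim M+1$, which is sharp. Over an algebraic base, finite generation extends to every Lie algebra generated by higher symmetries of bounded order. A commuting sequence of polynomial evolutionary vector fields shows that the bound on the order cannot be dropped.
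\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

According to Lie and Tresse \cite{Tr}, finitely many differential invariants of a pseudogroup produce all the others by invariant differentiation. Local versions of this principle were proved by Kumpera \cite{Kum} and by Olver and Pohjanpelto \cite{OP}. The global version, for rational invariants, is due to Kruglikov and Lychagin \cite{KL}.

Invariant hypersurfaces in jet spaces are described by relative invariants \cite{FO,KS2}. Kruglikov and Schneider \cite{KS} recently took up the finiteness problem for them. Their Theorem 3 states that the weights have finite rank. Their Theorem 4 states that finitely many invariants and derivations generate all polynomial relative invariants after a localization, and their Theorem 5 shows that the localization is needed.

The proofs in \cite{KS} rest on Rosenlicht's geometric quotient and on the stabilization of singularities from \cite{KL}. The pseudogroup is therefore required to be transitive on the base and algebraic in the fibers. The subsequent paper \cite{K} keeps both assumptions, and \cite{Bed} treats a particular projective action. In this paper we remove the two assumptions and find the point at which finite generation breaks down.

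\subsection{Equations and symmetries}\label{S1.1}

As in \cite{KS}, equations are algebraic, irreducible, nonsingular and formally integrable. Precisely, an equation over a field $\kk$ is a sequence of smooth, geometrically irreducible, locally closed subvarieties $\E^k\subset J^k(M,n)$, $k\ge l\ge1$. Each $\E^k$ is the prolongation of $\E^l$, and the maps $\E^{k+1}\to\E^k$ are affine bundles. We put $\E=\varprojlim\E^k$ and denote by $\CC$ its Cartan distribution, which is spanned in a chart by the total derivatives $D_1,\dots,D_n$.

We consider a set $\Gamma$ of symmetries in one of two settings.

\begin{itemize}
\item[(M)] \emph{Meromorphic coefficients.} Here $\kk$ is a field of meromorphic functions on $M$, or of meromorphic germs at a point. It contains $\C$ and a system of local coordinates $z^i$, and it is closed under $\p/\p z^i$. The jet spaces are varieties over $\kk$, with coordinates $u^j_\alpha$, $|\alpha|\ge1$. The set $\Gamma$ is any collection of vector fields on $M$ with coefficients in $\kk$ and of biholomorphisms $\varphi$ (or germs) with $\varphi^*\kk=\kk$. Their prolongations must preserve $\E^k$, by which we mean both its closure and its boundary.

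\item[(A)] \emph{Algebraic base.} Here $\kk=\C$ and $M$ is a smooth algebraic variety, so that regular functions are polynomial in the base variables too. The set $\Gamma$ consists of \emph{higher symmetries}, that is, regular vector fields $X$ on $\E$ with $[X,\CC]\subset\CC$. It has \emph{bounded order} if, for some $d$, all $X\in\Gamma$ map functions on $M$ to functions on $\E^d$.
\end{itemize}

Every family of point or contact vector fields in (A) has bounded order, and so does every finite family of higher symmetries. The Lie algebra generated by $\Gamma$ has the same invariants as $\Gamma$, and it may contain fields of arbitrarily high order.

Let $\kk_0$ be the field of invariants in $\kk$. The setup of \cite{KS} is the case of (M) in which $\kk$ consists of germs at a point $o$, and $\Gamma$ consists of the germs of vector fields and of the isotropy group of a transitive algebraic pseudogroup. Then $\kk_0=\C$. No invariant hypersurface lies over a hypersurface of $M$, so meromorphic coefficients produce no new invariants in that case. For an intransitive action on an analytic base they cannot be replaced by holomorphic ones (Example \ref{ex:sin}).

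\subsection{Weights}\label{S1.2}

A relative invariant is an invariant rational section of an equivariant line bundle over $\E$. It is \emph{polynomial} if it has no poles. Its \emph{weight} is the class of the equivariant bundle. The weights of nonzero relative invariants form a group $\W$, and forgetting the action gives a homomorphism
\[
\iota:\W\to\Pic(\E)=\Pic(\E^l).
\]

\begin{theorem}\label{th:weights}
Let $\Gamma$ be arbitrary in setting {\rm(M)}, or of bounded order in setting {\rm(A)}. Then $\ker\iota$ is finitely generated.

In setting {\rm(M)} its rank is at most $\dim M$. In particular, $\rank\W\le\dim M+1$ for $\E=J^\infty(M,n)$, and this bound is attained whenever $0<n<\dim M$.
\end{theorem}

\subsection{Generators under one localization}\label{S1.3}

Let $\RR=\bigoplus_{w\in\W}\RR_w$ be the algebra of polynomial relative invariants. For a subgroup $\Lambda\subset\W$ put $\RR_\Lambda=\bigoplus_{w\in\Lambda}\RR_w$.

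\begin{definition}\label{def:der}
A \emph{polynomial relative invariant derivation} of weight $\mu\in\Lambda$ is a derivation $\nabla$ of $\RR_\Lambda$ with $\nabla\RR_w\subset\RR_{w+\mu}$ which, at the generic point of every hypersurface, is given by a first order operator in total derivatives with regular coefficients.
\end{definition}

The main result is the following. For $J=(j_1,\dots,j_s)$ we write $\nabla_J=\nabla_{j_1}\cdots\nabla_{j_s}$.

\begin{theorem}\label{th:main}
Let $\Gamma$ be as in Theorem \ref{th:weights}, and let $\Pi\subset\Pic(\E)$ be a finitely generated subgroup. There exist a subgroup $\Lambda\supset\iota^{-1}(\Pi)$, nonzero polynomial relative invariants $h=R_0,R_1,\dots,R_q\in\RR_\Lambda$, and polynomial relative invariant derivations $\nabla_1,\dots,\nabla_r$ of $\RR_\Lambda$, $r\le n$, with the following properties. The operators $h^{-1}\nabla_j$ commute, and every polynomial relative invariant whose line bundle lies in $\Pi$ belongs to
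\[
\kk_0[\nabla_JR_i]\,[h^{-1}].
\]
\end{theorem}

\begin{cor}\label{cor:main}
For such $\Gamma$, the algebra $\RR$ is generated under localization by finitely many invariants and derivations if and only if $\iota(\W)$ is finitely generated. In that case $\RR[h^{-1}]=\kk_0[\nabla_JR_i][h^{-1}]$. This holds whenever $\E^l$ is a rational variety, in particular for the full jet space.
\end{cor}

Two provisos here do not appear in \cite{KS}, but both are needed already for transitive algebraic actions. The first is the condition on $\iota(\W)$ (Example \ref{ex:cubic}). The second is the local form of Definition \ref{def:der}. For $r=n$ our local operators glue to global polynomial ones. For $r<n$ they agree only modulo operators that annihilate all invariants, as do the invariant derivations of \cite{KL}, and global representatives may not exist (Example \ref{ex:glue}).

One would like to have Theorem \ref{th:main} for arbitrary higher symmetries. For absolute invariants no bound on the order is indeed needed (Proposition \ref{pr:abs}). For relative invariants the unrestricted statement is false.

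\begin{theorem}\label{th:counter}
On the space $J^\infty(\C,\C^3)$ of jets of maps $\C\to\C^3$, whose Picard group is trivial, there is an Abelian Lie algebra of polynomial evolutionary vector fields for which $\W$ has infinite rank. Its algebra $\RR$ is not generated under localization by finitely many invariants and derivations.
\end{theorem}

\subsection{Related work}\label{S1.4}

For general $\Gamma$ rational invariants need not separate generic orbits, and we make no claim about separation. Nor do we consider smooth invariants, or jets at a single singular point of $M$. See \cite[Section 4]{KL} for what can fail in the Lie--Tresse theorem outside its hypotheses.

In place of geometric quotients we use differential algebra. Proposition \ref{pr:abs} adapts Ritt's reduction and Kolchin's theorem on subfields of finitely generated differential fields \cite{Kol}. Its counterpart for ordinary algebras is due to Giral \cite{Gir}.

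In setting (A), Theorem \ref{th:weights} is an infinite-dimensional theorem of Darboux--Jouanolou type, and logarithmic forms enter its proof as they do in \cite{Jou}. Earlier theorems of this type treat finite-dimensional varieties \cite{Jou,BLLM,BMT}. Those of Hrushovski and of Freitag and Moosa \cite{FM} treat hypersurfaces of a differential variety that are tangent to the total derivatives. The difficulty here is that a higher symmetry need not preserve any finite jet space, while the invariant hypersurfaces may have arbitrarily large order.

From \cite{KS2,KS} we take the language of invariant divisors, the weighted degree of a differential polynomial, and the connection on relative invariants.

\subsection*{Structure of the paper}

Section \ref{S2} sets up relative invariants and their derivations, and Section \ref{S3} deals with absolute invariants. Theorem \ref{th:weights} is proved in Section \ref{S4}, except for its sharpness. Theorems \ref{th:main} and \ref{th:counter} are proved in Section \ref{S5}. The examples of Section \ref{S6} show that the rank bound and the provisos are sharp. We end with vector-valued invariants and some open questions.

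\section{Invariant divisors and relative invariant derivations}\label{S2}

In this section and the next, $\Gamma$ is arbitrary in either setting. An object is invariant if it is annihilated by the vector fields and fixed by the transformations in $\Gamma$. We use the following notation.
\begin{align*}
&L=\textstyle\bigcup_kL_k && \text{Field of rational functions on $\E$, with $L_k=\kk(\E^k)$}\\
&\A=L^\Gamma && \text{Field of absolute invariants}\\
&\Div_\Gamma && \text{Group of invariant divisors}\\
&\RR\subset\Rrat && \text{Algebras of polynomial and rational relative invariants}
\end{align*}

\subsection{The algebra of relative invariants}

A prime divisor $P$ of $\E$ is the preimage of a prime divisor of some $\E^k$. Since the projections are affine bundles, its local ring $\OO_P$ is a discrete valuation ring, and a function without poles is regular. For the same reason all units and line bundles on $\E$ come from $\E^l$.

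A divisor is invariant if the transformations in $\Gamma$ fix it and $Xf/f$ is regular for its local equations $f$ and all vector fields $X\in\Gamma$. The latter condition says that $X$ is tangent to each component. Hence the reduced divisor with the same support is also invariant. In particular, finitely many invariant divisors are always bounded above by a multiple of one reduced invariant divisor.

For $Z\in\Div_\Gamma$ the sheaf $\OO(Z)\subset L$ is an equivariant line bundle. Every equivariant line bundle with a nonzero invariant rational section is of this form. Thus, as in \cite{KS},
\[
\W=\Div_\Gamma/\dv(\A^\times).
\]
To multiply sections one has to fix isomorphisms between these bundles. The group $\dv(\A^\times)$ is free, so there is a homomorphism $\chi:\dv(\A^\times)\to\A^\times$ with $\dv\chi(Z)=Z$. Let $\Rrat$ be the quotient of the group algebra $\bigoplus_{Z\in\Div_\Gamma}\A\,t^Z$ by the relations $t^Z=\chi(Z)$, $Z\in\dv(\A^\times)$. It is graded by $\W$, and each component is a line over $\A$. Put $\dv(ft^Z)=\dv f+Z$. Then $\RR_w$ consists of zero and of the elements of weight $w$ with effective divisor. Our results hold for every choice of $\chi$.

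Let $E$ be a field on which $\Gamma$ acts. A \emph{$\Gamma$-module} over $E$ is a vector space on which each vector field in $\Gamma$ acts by an additive map obeying the Leibniz rule, and each transformation acts by a semilinear bijection.

\begin{lemma}\label{lem:const}
Invariant elements of a $\Gamma$-module over $E$ that are linearly independent over $E^\Gamma$ are linearly independent over $E$. In particular, $\A\otimes_{\kk_0}\kk\to L$ is injective.
\end{lemma}

\begin{proof}
Take a shortest relation over $E$, with one coefficient equal to $1$. Applying $X$ or $\varphi^*-1$ gives a shorter relation, which must be trivial. So all coefficients are invariant.
\end{proof}

\begin{lemma}\label{lem:cramer}
Let $s_1,\dots,s_r$ be invariant rational sections of an equivariant vector bundle $\V$, independent over $L$. There is an effective invariant divisor $H_0$ with the following property. For every prime divisor $P$ and every $j$, some rational section $\xi$ of $\V^*$ satisfies $\xi(s_i)=\delta_{ij}$ and $\ord_P\xi\ge-\ord_PH_0$.
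\end{lemma}

\begin{proof}
The divisor of a nonzero invariant section $s$ is invariant. This is clear for transformations. For a vector field $X$, write $s=\pi^es_0$, where $\pi$ is a uniformizer at $P$ and $\ord_Ps_0=0$. Then $e(X\pi/\pi)s_0=-Xs_0$ is regular, so $X$ is tangent to $P$ if $e\ne0$.

We can therefore choose an effective invariant $H_0$ with
\[
H_0\ge\dv(s_1\wedge\dots\wedge s_r)-\sum_{i\ne j}\dv s_i\qquad\text{for all }j.
\]
For $s=\sum a_is_i$, Cramer's rule gives $\ord_Pa_j\ge\ord_Ps-\ord_PH_0$. The submodule $\V_P\cap\sum Ls_i$ is saturated in the free $\OO_P$-module $\V_P$, so it is a direct summand. Hence the functional $s\mapsto a_j$ extends to $\V_P$ with the same bound.
\end{proof}

\subsection{A commuting frame}

A rational horizontal form $\sum a_i\,dx^i$ is \emph{closed} if $D_ia_j=D_ja_i$. Choose a maximal $L$-independent system $\theta_1,\dots,\theta_r$ of closed invariant horizontal forms, and complete it to a coframe by some of the $dx^i$. The dual total vector fields $\p_1,\dots,\p_n$ commute, because the coframe is closed. This is a variant of the Tresse derivatives.

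By Lemma \ref{lem:const}, every closed invariant horizontal form $\theta$ is an $\A$-linear combination of $\theta_1,\dots,\theta_r$. Thus
\begin{equation}\label{eq:frame}
\theta(\p_j)\in\A\ \text{ for all }j,\qquad \theta(\p_j)=0\ \text{ for }j>r.
\end{equation}
Taking for $\theta$ the horizontal differential of an absolute invariant, we see that $\p_j\A\subset\A$, and that $\p_j\A=0$ for $j>r$. From now on $H_0$ denotes the divisor that Lemma \ref{lem:cramer} attaches to the sections $\theta_1,\dots,\theta_r$ of $\CC^*$.

\begin{prop}\label{pr:der}
Let $\Lambda$ be generated by the weights of finitely many rational relative invariants $T_i$ whose divisors are supported in a reduced invariant divisor $H_1$. Then $\p_1,\dots,\p_r$ extend from $\A$ to commuting derivations of weight zero on the part of $\Rrat$ with weights in $\Lambda$. If $h\in\RR_\Lambda$ is homogeneous and $\dv h\ge H_0+H_1$, then $\nabla_j=h\p_j$ are polynomial relative invariant derivations.
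\end{prop}

\begin{proof}
We use the connection of \cite[Section 3.4]{KS}. Let the weights of $T_1,\dots,T_s$ form a basis of $\Lambda\otimes\Q$. For $R\ne0$ of weight $w\in\Lambda$ write $R^N=fT_1^{m_1}\cdots T_s^{m_s}$ with $N>0$ and $f\in\A^\times$, and put
\[
\p_jR=\frac{\p_jf}{Nf}\,R.
\]
This does not depend on $N$ and obeys the Leibniz rule. It is additive, because the component of weight $w$ is $\A R$ and $\p_j(gR)=(\p_jg)R+g\,\p_jR$. The extensions commute, since the $\p_j$ commute on $\A$.

Fix a prime divisor $P$, and take the total vector field $\xi$ given by Lemma \ref{lem:cramer}. It agrees with $\p_j$ on $\A$. In local trivializations at $P$ we have $f=\epsilon R^N\prod T_i^{-m_i}$, where the unit $\epsilon\in\OO_P^\times$ is the same for all $R$ of weight $w$. Hence
\[
\p_jR=\xi R+\frac1N\Bigl(\frac{\xi\epsilon}{\epsilon}-\sum_im_i\frac{\xi T_i}{T_i}\Bigr)R.
\]
Each $D_kT_i/T_i$ has at most a simple pole at $P$, and only if $P\subset H_1$. So the poles of the coefficients are bounded by $H_0+H_1$. Thus $h\p_j$ has regular coefficients at every $P$, and it preserves $\RR_\Lambda$.
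\end{proof}

If $r=n$, then $\xi=\p_j$ for every $P$, so $\nabla_j$ is a single operator with polynomial coefficients.

\section{Absolute invariants}\label{S3}

The next statement replaces the global Lie--Tresse theorem in our argument.

\begin{prop}\label{pr:abs}
Let $U\subset\E^k$ be a nonempty affine open set inside a coordinate chart, and let $S$ be the ring of regular functions on its preimage in $\E$.
\begin{enumerate}
\item There are finitely many $I_j\in\A^\times$ such that the algebra $A=\kk_0[\p^\alpha I_j]$ contains $S\cap\A$ and has fraction field $\A$.
\item The field $L$ is generated over $\kk$ by the derivatives $\p^\alpha y_j$ of finitely many elements. It is purely transcendental over a finitely generated extension of the compositum $F=\kk\A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y_1,\dots,y_p$ consist of generators of the $\kk$-algebra $\OO(U)$, the base coordinates $z^i$, and the coefficients of $D_1,\dots,D_n$ in the frame $\p_1,\dots,\p_n$. For $c\in\kk$ we have $\p_jc=\sum_i(\p c/\p z^i)\,\p_jz^i$. So the ring $S'=\kk[\p^\alpha y_j]$ is stable under all $\p_j$ and $D_j$, and therefore contains $S$.

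For $v=(\alpha,j)$ write $y_v=\p^\alpha y_j$, $|v|=|\alpha|$ and $v+\beta=(\alpha+\beta,j)$. Order the indices lexicographically by $(|\alpha|,j,\alpha)$. Below, $A$ is an algebra of the form $\kk_0[\p^\alpha I_j]$, which we enlarge three times, and $B=A\otimes_{\kk_0}\kk\subset L$.

\smallskip
Step 1: Reduction to finitely many relations.
Call $v$ \emph{principal} if $|v|\ge1$ and $y_v$ is algebraic over $F(y_w:w<v)$. Clearing denominators in the minimal polynomial gives a relation $Q_v(y_w:w\le v)=0$ with coefficients in $\A\otimes\kk$ and with $s_v=\p Q_v/\p y_v\ne0$. Suppose that these coefficients lie in $B$. Applying $\p^\beta$ with $\beta\neq0$ gives
\begin{equation}\label{eq:ritt}
s_v\,y_{v+\beta}\in B[y_w:w<v+\beta].
\end{equation}
Here the coefficients from $\kk$ contribute only derivatives of the $z^i$ of order at most $|\beta|<|v+\beta|$. In particular $v+\beta$ is principal.

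By Dickson's lemma, all principal indices are shifts of finitely many of them. Choose $A$ so that $B$ contains the coefficients of the corresponding $Q_v$. Let $s$ be the product of their $s_v$, and let $k_0$ bound their orders. Let $Y$ be the family of all $y_v$ with $|v|\le k_0$, and let $Y'$ be the family of non-principal $y_v$ with $|v|>k_0$. Induction with \eqref{eq:ritt} gives
\[
S'\subset B[Y,s^{-1}][Y'].
\]
By construction $Y'$ is algebraically independent over $F(Y)$. This proves (2).

\smallskip
Step 2: A basis over $F$.
Present $F[Y,s^{-1}]$ as a quotient of a polynomial ring over $F$, and take a monic Gr\"obner basis of the ideal of relations. After enlarging $A$, its coefficients lie in $B[b^{-1}]$ for some $0\ne b\in B$. Consider the products of standard monomials with monomials in $Y'$. They are linearly independent over $F$, they include $1$, and their span over $B[b^{-1}]$ contains $S'$. Comparing coefficients, we obtain
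\[
S\cap\A\subset B[b^{-1}].
\]
An arbitrary $f\in\A$ satisfies $f_1=ff_2$ with $f_i\in S$ and $f_2\neq0$. The same comparison gives $b_1=fb_2$ with $b_i\in B$ and $b_2\ne0$. Expanding in a basis of $\kk$ over $\kk_0$ shows that $f$ lies in the fraction field of $A$.

\smallskip
Step 3: Descent to $\kk_0$.
Expand $b$ in this basis, and add the inverse of one nonzero coefficient to the generators $I_j$. For every maximal ideal $\mathfrak m\subset A$, the image of $b$ in $(A/\mathfrak m)\otimes_{\kk_0}\kk$ is now nonzero. This ring is reduced, since the characteristic is zero. Hence the coefficients of any power $b^N$ generate the unit ideal of $A$.

If $f\in S\cap\A$, then $fb^N\in B$ for some $N$. So $f$ multiplies all coefficients of $b^N$ into $A$, and therefore $f\in A$.
\end{proof}

\section{Finiteness of the weights}\label{S4}

Let $\U\subset L^\times$ be the group of functions with invariant divisor. Then
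\begin{equation}\label{eq:ker}
\ker\iota=\U/\bigl(\OO(\E)^\times\A^\times\bigr).
\end{equation}

\subsection{Point symmetries: weights as characters}\label{S4.1}

We work in setting (M). Let $V$ be the $\Gamma$-module of vector fields on $M$ with coefficients in $\kk$. Let $\mathcal T$ be the category of subquotients of finite direct sums of the modules $V^{\otimes a}\otimes V^{*\otimes b}$.

\begin{lemma}\label{lem:tannaka}
The isomorphism classes of one-dimensional objects of $\mathcal T$ form a finitely generated group of rank at most $\dim M$.
\end{lemma}

\begin{proof}
The category $\mathcal T$ is Tannakian over $\kk_0$, with the forgetful fiber functor over $\kk$, and $V$ is a tensor generator. Such a category has a fiber functor $\omega$ over a finite extension $\kk_1$ of $\kk_0$ \cite[6.20]{Del}. The group $\mathbf G$ of tensor automorphisms of $\omega$ is a closed subgroup of $GL(\omega V)$, and
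\[
\operatorname{Hom}_{\mathcal T}(V_1,V_2)\otimes_{\kk_0}\kk_1=\operatorname{Hom}_{\mathbf G}(\omega V_1,\omega V_2),
\]
see \cite[Sections 2 and 3]{DM}. So the classes in question embed into the character group of $\mathbf G$. Over an algebraic closure, restriction of characters to a maximal torus has finite kernel. That torus has dimension at most $\dim\omega V=\dim M$.
\end{proof}

We also use two facts on a derivation of a Noetherian domain containing $\Q$. It preserves the integral closure \cite{Sei}. If it preserves an ideal, then it preserves the minimal primes over that ideal \cite{Sei2}.

\begin{proof}[Proof of Theorem \ref{th:weights} in setting {\rm(M)}]
A $k$-jet of a submanifold at $a\in M$ is determined by its ideal, which is a subspace of $\mathfrak m_a/\mathfrak m_a^{k+1}$. These subspaces form a single orbit of the group of $k$-jets of coordinate changes. Pl\"ucker coordinates thus give an equivariant locally closed embedding $J^k\subset\PP(W)$ with invariant closure and boundary. Here $W$ is an exterior power of a $\Gamma$-module filtered with quotients $S^iV^*$, $1\le i\le k$. Consequently every simple subquotient of a tensor product of copies of $W$ and $W^*$ lies in $\mathcal T$.

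Let $Y_k$ be the normalization of the closure of $\E^k$ in $\PP(W)$. Geometric irreducibility gives $\OO(Y_k)=\kk$. By the two facts above, the vector fields in $\Gamma$ extend to $Y_k$ and are tangent to the finitely many prime divisors in $Y_k\setminus\E^k$. The group $G$ generated by the transformations in $\Gamma$ permutes those divisors.

Let $f\in\U\cap L_k$. For a vector field $X\in\Gamma$ the function $Xf/f$ has no poles on $Y_k$, so it lies in $\kk$. The divisor of $f$ on $Y_k$ has a finite $G$-orbit, and hence so does the class of $f$ in $L^\times/\kk^\times$.

The group $O=\OO(\E)^\times/\kk^\times$ embeds into the group of divisors supported on $Y_l\setminus\E^l$. So it is free of finite rank, and a normal subgroup $G_0\subset G$ of finite index acts trivially on it. For $\sigma\in G_0$ we have $\sigma^Nf/f=(\sigma f/f)^N$ in $O$. The left side is trivial for some $N>0$, so $\sigma f/f\in\kk^\times$. We obtain a homomorphism
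\[
\U\to O^{G/G_0},\qquad f\mapsto(\sigma f/f)_\sigma .
\]
Its kernel $\U_0$ consists of those $f\in\U$ for which $\kk f$ is a $\Gamma$-submodule of $L$. Thus $\U/\U_0$ is finitely generated. The product $\prod_{\sigma\in G/G_0}\sigma f$ lies in $\U_0$ and differs from $f^{[G:G_0]}$ by a unit. Therefore the image of $\U_0$ in \eqref{eq:ker} has finite index.

Now let $f\in\U_0\cap L_k$, and let $\bigoplus_e\Sigma_e$ be the homogeneous coordinate ring of the closure of $\E^k$. For large $e$, the space $B=\{g\in\Sigma_e:fg\in\Sigma_e\}$ is a nonzero $\Gamma$-submodule. Multiplication embeds $\kk f$ into $\operatorname{Hom}(B,\Sigma_e)$, which is a subquotient of $S^eW\otimes S^eW^*$. Hence $\kk f\in\mathcal T$.

The module $\kk f$ is trivial exactly when $f\in\kk^\times\A^\times$. So $\U_0/\kk^\times\A^\times$ embeds into the group of Lemma \ref{lem:tannaka}, which proves the claims on $\ker\iota$. For the full jet space, $\Pic(\E)=\Z$ is the Picard group of a Grassmannian. Sharpness is shown in Example \ref{ex:rank}.
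\end{proof}

\subsection{Growth of the prolonged equations}\label{S4.2}

For the rest of this section we work in setting (A). Embed an affine open part of $M$ into an affine space, and split the coordinates into $x^1,\dots,x^n$ and $u^1,\dots,u^m$. For a suitable splitting, an open part of $\E^l$ has coordinate ring $S_l=\C[x,u_\alpha:|\alpha|\le l][g^{-1}]/(\Phi_s)$, where $g$ and the finitely many $\Phi_s$ are polynomials. Let $S_k$ and $S$ be the rings of its preimages in $\E^k$ and $\E$. Then $S\cap L_k=S_k$. For $k>l$, the generic fiber of $\E^k\to\E^{k-1}$ is cut out by the affine linear equations $D^\gamma\Phi_s=0$ with $|\gamma|=k-l$.

\begin{lemma}\label{lem:growth}
Fix $N>l$.
\begin{enumerate}
\item The ring $\mathcal P=L_N[u^j_\alpha]$ is a polynomial ring over $L_N$ in certain derivatives $u^j_\alpha$, $|\alpha|>N$, called parametric. Give them the degrees $|\alpha|-N$, and extend $\deg$ to quotients. Then $\deg u^j_\alpha\le\max(|\alpha|-N,0)$ for all $\alpha$, and $\deg D_if\le\deg f+1$ for all $f\in L$.
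\item Every discrete valuation $v$ of $L_N$ that is trivial on $\C$ extends to $L$ in such a way that $v(u^j_\alpha)\ge-C(|\alpha|+1)$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $u^j_\alpha$ with the element $\xi^\alpha e_j$ of $L_N[\xi_1,\dots,\xi_n]^m$. Let
\[
\sigma_s=\sum_{j,\,|\alpha|=l}\frac{\p\Phi_s}{\p u^j_\alpha}\,\xi^\alpha e_j
\]
be the symbol of $\Phi_s$, and let $e$ bound the ordinary degrees of the $\Phi_s$. For $k=l+|\gamma|>N$ write
\[
D^\gamma\Phi_s=\xi^\gamma\sigma_s+\rho_{s,\gamma}.
\]
The remainder is a $\C$-linear combination of monomials in $x$ and the $u^j_\beta$, each with at most $e$ factors.

Define the \emph{excess} of such a monomial as the sum of $|\beta|-N$ over its factors with $|\beta|>N$. The excess is at most $k-N-1$. Indeed, all factors have order less than $k$, which settles the case of at most one factor of order above $N$. With two or more such factors, the excess is at most $|\gamma|+2(l-N)\le k-N-1$.

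In each order $k>N$, take as parametric any set of derivatives $p$ that is a basis modulo the $\xi^\gamma\sigma_s$. They are affine coordinates on the generic fiber of $\E^k\to\E^{k-1}$. For $|\alpha|=k$ we get
\begin{equation}\label{eq:solve}
u^j_\alpha=\sum_pa_p\,p+\sum_{s,\gamma}b_{s,\gamma}\,\rho_{s,\gamma},\qquad a_p,\,b_{s,\gamma}\in L_N,
\end{equation}
where $p$ runs over the parametric derivatives of order $k$. Induction on $k$ shows that the parametric derivatives generate $\mathcal P$, and gives the bound on $\deg u^j_\alpha$. Hence $\deg D_if\le\deg f+1$ holds for $f\in L_N$ and for parametric derivatives. By the Leibniz rule it holds on $L$. This proves (1).

For (2), let $\OO_v$ be the valuation ring, $\mathcal F=\OO_v[\xi]^m$ and $\mathcal N=\mathcal F\cap\sum_sL_N[\xi]\sigma_s$. The graded module $\mathcal N$ is finitely generated. So there is $c\ge0$ such that each of its homogeneous elements is a combination of the $\xi^\gamma\sigma_s$ with coefficients of valuation at least $-c$.

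Each graded component of $\mathcal F/\mathcal N$ is finitely generated and torsion-free over $\OO_v$. By Nakayama's lemma it has a basis among the $\xi^\alpha e_j$. Take these as the parametric derivatives. Then \eqref{eq:solve} holds with $v(a_p)\ge0$ and $v(b_{s,\gamma})\ge-c$.

Extend $v$ to $\mathcal P$ as the minimum over the coefficients, and then to $L$. Choose $c_0\ge0$ such that $v\ge-c_0$ on all coordinates of order at most $N$. By \eqref{eq:solve} and the bound on the excess, induction gives
\[
v(u^j_\alpha)\ge-(c+ec_0)(|\alpha|-N)\qquad\text{for }|\alpha|>N. \qedhere
\]
\end{proof}

\subsection{The multipliers span a finite-dimensional space}\label{S4.3}

The \emph{multiplier} of $f\in\U$ is the map $\lambda_f:\Gamma\to S$, $\lambda_f(X)=Xf/f$.

\begin{prop}\label{pr:mult}
If $\Gamma$ has bounded order, then the multipliers $\lambda_f$, $f\in\U$, span a finite-dimensional space over $\C$.
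\end{prop}

\begin{proof}
Let $d\ge l$ bound the order, and use the degree of Lemma \ref{lem:growth} with $N=d+1$. For $X\in\Gamma$ put $X'=X-\sum X(x^i)D_i$. The commutator $[X',D_i]$ lies in $\CC$ and annihilates $x^1,\dots,x^n$, so it vanishes. With $\phi^j=X'u^j\in L_d$ we thus have $X'u^j_\alpha=D^\alpha\phi^j$.

Let $\zeta$ be a transcendence basis of $L_d$ over $\C$. By the chain rule,
\begin{equation}\label{eq:prol}
Xu^j_\alpha=\sum_iX(x^i)\,u^j_{\alpha+1_i}+\sum_{|\beta|\le|\alpha|}(\p_\zeta^\beta\phi^j)\,B_{\alpha\beta}.
\end{equation}
The $B_{\alpha\beta}$ do not depend on $X$. Each is a sum of products of $|\beta|$ factors $D^\gamma\zeta_i$, whose multi-indices $\gamma\ne0$ add up to $\alpha$. Since $D_k\zeta_i\in L_N$, we have $\deg D^\gamma\zeta_i\le|\gamma|-1$. Therefore
\begin{equation}\label{eq:B}
\deg B_{\alpha\beta}\le|\alpha|-|\beta|.
\end{equation}

\smallskip
Step 1: The order of a multiplier.
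By \eqref{eq:prol} and \eqref{eq:B}, $\deg Xu^j_\alpha\le|\alpha|$. So $X$ raises the degree by at most $N$ on $L_N$ and on the parametric derivatives, and hence on $L$. Thus $\lambda_f(X)\in\mathcal P$ has degree at most $N$, which implies $\lambda_f(X)\in S_{2N}$.

\smallskip
Step 2: Reduction to finitely many symmetries.
The vectors $\bigl(X(x^i),\p_\zeta^\beta\phi^j\bigr)_{|\beta|\le N}$, $X\in\Gamma$, lie in a finite-dimensional space over $L_d$. Choose $X_1,\dots,X_p\in\Gamma$ whose vectors span all of them. For $X\in\Gamma$ there is then a combination $Y=X-\sum c_iX_i$, $c_i\in L_d$, for which the same combination of the vectors is zero.

By \eqref{eq:prol} and \eqref{eq:B}, the derivation $Y$ annihilates $L_N$, and $\deg Yu^j_\alpha\le|\alpha|-N-1$ for $|\alpha|>N$. So $Y$ strictly lowers the degree. For $f\in\U$, the element $Yf/f$ of $\mathcal P$ has negative degree, and hence is zero. Thus
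\[
\lambda_f(X)=\sum_ic_i\,\lambda_f(X_i),
\]
with $c_i$ independent of $f$. It remains to show that, for a single $X$, all $\lambda_f(X)$ lie in a finite-dimensional space.

\smallskip
Step 3: Poles at infinity.
Take a normal projective completion of $\operatorname{Spec}S_{2N}$, and let $v$ be the valuation of one of its finitely many boundary divisors. It suffices to bound $v(\lambda_f(X))$ from below, uniformly in $f$. Extend $v$ to $L$ by Lemma \ref{lem:growth}(2), applied with $2N$ in place of $N$.

The ring $S$ is spanned by products of elements $D^\alpha y$ with $y\in\{x^i,u^j,g^{-1}\}$. Let $S^{(k)}$ be the span of the products with $\sum(|\alpha|+1)\le k$. Then $D_iS^{(k)}\subset S^{(k+1)}$. Since $X'$ preserves $S$ and commutes with the $D_i$, there is $c$ such that $XS^{(k)}\subset S^{(k+c)}$ for all $k$.

There is also $C'\ge0$ with $v(D^\alpha y)\ge-C'(|\alpha|+1)$. For $y=u^j$ this is Lemma \ref{lem:growth}(2), and a linear bound for $v(D^\gamma g)$ follows. For $y=g^{-1}$, note that $D^\alpha y$ is a combination of products $g^{-1-k}D^{\gamma_1}g\cdots D^{\gamma_k}g$ with $k\le|\alpha|$ and $\sum\gamma_i=\alpha$. Hence $v\ge-C'k$ on $S^{(k)}$.

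Put $\kappa=cC'+1$. For $a\in S$ we have $v(X^ka)+\kappa k\to\infty$, and we define
\[
w(a)=\min_{k\ge0}\bigl(v(X^ka)+\kappa k\bigr).
\]
The map $a\mapsto\sum_kX^ka\,\varepsilon^k/k!$ is a ring homomorphism, and $w(a)$ is the Gauss valuation of this series, with $\varepsilon$ of value $\kappa$. So $w$ is a valuation on $S$, and it extends to $L$.

On $S$ we have $w\le v$ and $w(Xa)\ge w(a)-\kappa$. Write $f=a/b$ with $a,b\in S$. Since $\lambda_f(X)\in S$, we conclude that
\[
v(\lambda_f(X))\ge w(\lambda_f(X))=w\Bigl(\frac{Xa}a-\frac{Xb}b\Bigr)\ge-\kappa. \qedhere
\]
\end{proof}

\subsection{Logarithmic forms}\label{S4.4}

A subgroup of a finite-dimensional complex vector space can have infinite rank, so a further argument is needed. We use a result of Rosenlicht \cite[Proposition 4]{Ros}. Let $E\subset L$ be fields of characteristic zero, and let $c_i\in E$ be linearly independent over $\Q$. If $\sum c_i\,df_i/f_i=0$ in the module of K\"ahler differentials $\Omega_{L/E}$, then all $f_i$ are algebraic over $E$.

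\begin{proof}[Proof of Theorem \ref{th:weights} in setting {\rm(A)}]
We show that $\U/\A^\times$ is finitely generated. The field $\A$ is a common kernel of derivations, so it is algebraically closed in $L$. By Rosenlicht's result, the map
\begin{equation}\label{eq:dlog}
\A\otimes_\Z(\U/\A^\times)\to\Omega_{L/\A},\qquad c\otimes f\mapsto c\,df/f,
\end{equation}
is injective.

Consider the forms $\omega=\sum c_i\,df_i/f_i\in\Omega_{L/\C}$ with $c_i\in\C$ and $f_i\in\U$. By Proposition \ref{pr:mult}, those with $\omega(X)=0$ for all $X\in\Gamma$ form a subspace $\Theta$ of finite codimension. A form $\omega\in\Theta$ is closed, so $\Lie_X\omega=d(\omega(X))=0$. Its restriction to $\CC$ is therefore a closed invariant horizontal form, and \eqref{eq:frame} gives $\omega(\p_j)\in\A$.

Since $\p_j\A\subset\A$, Lie derivatives make $\Omega_{L/\A}$ a module over the ring of differential operators $L[\p_1,\dots,\p_n]$. This ring is Noetherian, and the module is finitely generated by Proposition \ref{pr:abs}(2). So finitely many elements of $\Theta$ generate the same submodule as all of $\Theta$. But in $\Omega_{L/\A}$ we have
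\[
\Lie_{\p_j}\omega=d(\omega(\p_j))=0,\qquad\omega\in\Theta.
\]
Hence this submodule is the $L$-span of those finitely many elements. By Lemma \ref{lem:const}, the $\A$-span of $\Theta$ in $\Omega_{L/\A}$ is finite-dimensional as well. So the image of \eqref{eq:dlog} is finite-dimensional, and $\U/\A^\times$ has finite rank.

Let $f_1,\dots,f_q\in\U$ be a maximal multiplicatively independent system modulo $\A^\times$. By Proposition \ref{pr:abs}(2) they lie in a finitely generated extension $E$ of $\A$ over which $L$ is purely transcendental. Every $f\in\U$ has a power in $E$, and hence lies in $E$. The group $E^\times/\A^\times$ is free Abelian, because it embeds into the divisor group of a normal projective model of $E$ over $\A$. Its subgroup $\U/\A^\times$ has finite rank, so it is finitely generated.
\end{proof}

\section{Localization and finite generation}\label{S5}

\subsection{One localization suffices}

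\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:weights}, the group $\iota^{-1}(\Pi)$ is generated by the weights of finitely many rational relative invariants $T_1,\dots,T_p$. Choose $U$ as in Proposition \ref{pr:abs}, with preimage disjoint from their divisors. Let $I_j$ be the absolute invariants given by that proposition.

Let $H_1$ be a reduced invariant divisor containing the supports of $H_0$, of all $\dv T_i$ and of all $\dv I_j$. Put $h=t^{NH_1}$. For large $N$ we have $\dv h\ge H_0+H_1$, and the relative invariants
\[
h,\qquad hT_i,\qquad hT_i^{-1},\qquad hI_j
\]
are polynomial. We take them as $R_0,\dots,R_q$. Let $\Lambda$ be generated by the weights of $T_1,\dots,T_p$ and $h$. Proposition \ref{pr:der} provides polynomial relative invariant derivations $\nabla_j=h\p_j$, $1\le j\le r$, with commuting $\p_j$.

The ring $\C[\nabla_JR_i][h^{-1}]$ is stable under the $\nabla_j$, and hence under the $\p_j$. It contains $T_i^{\pm1}$ and $I_j$, so it contains all $\p^\alpha I_j$.

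Now let $R$ be a polynomial relative invariant of weight in $\iota^{-1}(\Pi)$. Then $R=fT_1^{m_1}\cdots T_p^{m_p}$ with $f\in\A$ and $m_i\in\Z$. The function $f$ has no poles over $U$, so $f\in S\cap\A\subset\kk_0[\p^\alpha I_j]$. Therefore $R\in\kk_0[\nabla_JR_i][h^{-1}]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\iota(\W)$ is finitely generated, take $\Pi=\iota(\W)$, so that $\Lambda=\W$.

Conversely, everything obtained from finitely many invariants and derivations has its weight in a finitely generated group. Every invariant divisor is a difference of effective invariant divisors, so the polynomial weights generate $\W$. Hence $\W$ and $\iota(\W)$ are finitely generated.

A smooth rational variety has a nonempty open subset with trivial Picard group. Its own Picard group is generated by the finitely many prime divisors in the complement.
\end{proof}

\subsection{Symmetries of unbounded order}

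We construct an increasing sequence of Abelian Lie algebras. Each consists of translations in suitable birational coordinates, but the coordinates change at every step. Nested unions of a similar kind occur in Wright's work on plane automorphisms \cite{Wr}.

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $x$ be the independent variable and $y_0,a_0,c_0$ the dependent ones. Let $S$ be the ring of differential polynomials over $\C[x]$, and let $D$ be the total derivative. A derivation of $L$ is \emph{evolutionary} if it annihilates $\C(x)$ and commutes with $D$.

Suppose that a triple generates $L$ as a differential field over $\C(x)$. Then it is differentially independent, because $L$ has differential transcendence degree three. So an evolutionary derivation may be prescribed arbitrarily on it.

We construct triples $\tau_k=(y_k,a_k,c_k)$, $k\ge0$, with the following properties.
\begin{itemize}
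\item[(i)] The triple $\tau_k$ generates $L$ as a differential field over $\C(x)$.
\item[(ii)] The element $a_k$ lies in $S$ and is divisible by $a_j$ for $j<k$, and $y_k,c_k\in S[a_k^{-1}]$.
\item[(iii)] For each $f\in S$ there is a linear operator $\ell_f$ in $D$, with coefficients in $S[a_k^{-1}]$, such that $Xf=\ell_f(X\tau_k)$ for all evolutionary $X$.
\end{itemize}
They hold for $k=0$. Given $\tau_k$, choose $\nu\ge1$ with $a_k^{\nu-1}c_k\in S$, and put
\[
a_{k+1}=a_k^\nu c_k\in a_kS.
\]
Since $c_k=a_{k+1}a_k^{-\nu}$, the triple $\tau'=(y_k,a_k,a_{k+1})$ satisfies (i). It also satisfies (iii), with coefficients in $S[a_{k+1}^{-1}]$.

Put $b=a_{k+1}^\mu$, and define the evolutionary derivation $X_k$ by $X_k\tau'=(0,b,0)$. The operators in (iii) do not depend on $\mu$, and $D^ib\in a_{k+1}^{\mu-i}S$. So we can take $\mu$ large enough that
\begin{equation}\label{eq:tangent}
X_kf\in a_{k+1}S\qquad\text{for }f=y_0,\ c_0,\ a_0,\dots,a_k.
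\end{equation}
In particular $X_kS\subset S$. Now put
\[
y_{k+1}=y_k+\frac{x^ka_k}{b},\qquad c_{k+1}=a_k-\frac b{k!}\,D^ky_{k+1}.
\]
These equations can be solved first for $a_k$ and then for $y_k$, dividing only by $b$. Hence $\tau_{k+1}$ satisfies (i)--(iii).

We claim that
\begin{equation}\label{eq:straight}
X_i\tau_k=(x^i,0,0)\qquad\text{for all }i<k.
\end{equation}
Indeed, $X_ky_{k+1}=x^k$, $X_ka_{k+1}=0$ and $X_kc_{k+1}=b-b=0$. If \eqref{eq:straight} holds for a pair $i<k$, then $X_ia_{k+1}=0$ and $X_iy_{k+1}=x^i$, and $X_ic_{k+1}=0$ because $D^kx^i=0$. The claim follows by induction.

By \eqref{eq:straight}, $[X_i,X_j]$ vanishes on $\tau_k$ for large $k$. So the $X_k$ span an Abelian Lie algebra. By \eqref{eq:tangent}, \eqref{eq:straight} and (ii),
\[
X_ka_j\in a_jS\ \text{ for all }j,k,\qquad X_ka_j=0\ \text{ for }j>k,\qquad X_ka_k\ne0.
\]
Thus all $a_j$ are polynomial relative invariants.

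The units of $S$ are constants. A relation among the weights of the $a_j$ would therefore give an absolute invariant $f=\prod a_j^{m_j}$. If $k$ is the least index with $m_k\ne0$, then $X_kf/f=m_kX_ka_k/a_k\ne0$, a contradiction. So $\W$ has infinite rank. The last claim follows as in the proof of Corollary \ref{cor:main}.
\end{proof}

\section{Examples}\label{S6}

\begin{example}[The rank bound is attained]\label{ex:rank}
In setting (M), let $\kk=\C(x,u)$ and $\E=J^\infty(\C^{n+m},n)$ with $n,m\ge1$. Let $\Gamma$ consist of the fields $\p_{x^i}$, $\p_{u^j}$, $x^i\p_{x^i}$ and $u^j\p_{u^j}$. The functions $u^j_\alpha$, $|\alpha|\ge1$, are invariant under translations. They are eigenfunctions of the scalings, and their eigenvalues $(-\alpha,e_j)$ generate $\Z^{n+m}$.

If a Laurent monomial in them has trivial weight, then it equals $gI$ with $g\in\kk^\times$ and $I\in\A$. Translation invariance makes $g$ constant, so the eigenvalue is zero. Thus $\ker\iota$ has rank $n+m$. The polar divisor of $u^1_{x^1}$ is invariant and generates $\Pic(\E)=\Z$. Hence $\rank\W=n+m+1$.
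\end{example}

\begin{example}[The condition on line bundles]\label{ex:cubic}
Let $C\subset\PP^2$ be a smooth cubic. Consider the curves in $\C^3$ whose tangent directions lie in $C$:
\[
\E^1=\C^3\times C\subset\C^3\times\PP^2=J^1(\C^3,1).
\]
This equation is nonsingular, irreducible and formally integrable. The translations preserve it and act transitively and algebraically on $\C^3$.

Every divisor $\C^3\times\{p\}$ is invariant, so $\iota(\W)=\Pic(C)$ has infinite rank. The bundles $\OO_C(p)$ remain non-isomorphic on each $\E^k$, even analytically, because straight lines give a section of $\E^k\to\E^1$.

Thus Theorems 3 and 4 of \cite{KS} need a condition such as ours when all equivariant line bundles are admitted. The argument there expresses invariant divisors in the regular locus through absolute invariants, and this requires the corresponding divisors on the quotient to be principal.
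\end{example}

\begin{example}[The local operators need not glue]\label{ex:glue}
Let $\E$ describe the maps $(x,y)\mapsto(u,v)$ of rank exactly one. Diffeomorphisms of the source and translations of the target act on it. The field $\A$ is generated by the independent invariants $d^kv/du^k$, $k\geq1$, so every finite generating system needs a derivation that is nontrivial on $\A$. On invariants we have $d/du=u_x^{-1}D_x=u_y^{-1}D_y$.

Suppose that such a derivation were a global polynomial operator with principal part $PD_x+QD_y$. Then $Pu_x+Qu_y$ would be a nonzero relative invariant. Restrict it to a generic orbit of the isotropy group, which consists of the jets of $(u,\psi(u))$ with $\psi$ fixed and $du\ne0$. At each finite order this orbit is an affine space with a subspace of codimension two removed. So the line bundle is trivial on it, and $P$ and $Q$ become polynomials. The function $Pu_x+Qu_y$ has no zeros on the orbit, so it is a nonzero constant. This is impossible.
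\end{example}

\begin{example}[Holomorphic coefficients]\label{ex:sin}
Let $X=\sin(\pi x)\p_x$ act on the jets of functions $u(x)$. For $k\in\Z$, the function $x-k$ is a relative invariant with the entire multiplier $\sin(\pi x)/(x-k)$. The prolongation of $X$ vanishes at the jet of $u=0$ over each integer $j$, so all holomorphic coboundaries $Xg/g$ vanish there. The multiplier takes the value $\pm\pi\delta_{jk}$ at this jet. Hence the holomorphic weights have infinite rank, and division by functions on the base must be allowed in setting (M).
\end{example}

\section{Outlook}\label{S7}

\subsection{Relative vectors and tensors}

Kruglikov and Schneider \cite[Section 6.1]{KS} propose to extend the theory to bundles of higher rank. For a fixed equivariant bundle $\V$, finiteness follows from the above. Let $\RR(\V)$ be the $\RR$-module spanned by the regular invariant sections of the bundles $\V\otimes w$, $w\in\W$.

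\begin{cor}
If $\iota(\W)$ is finitely generated, then $h$ in Corollary \ref{cor:main} can be chosen so that $\RR(\V)[h^{-1}]$ is a free $\RR[h^{-1}]$-module of rank at most $\rank\V$.
\end{cor}

\begin{proof}
Take a maximal $L$-independent system of invariant rational sections $s_i$ of $\V$, and let $H$ be the divisor that Lemma \ref{lem:cramer} attaches to it. By Lemmas \ref{lem:const} and \ref{lem:cramer}, a homogeneous element of $\RR(\V)$ is uniquely a sum $\sum Q_is_i$, with rational relative invariants $Q_i$ whose poles are bounded by $H$. In the proof of Theorem \ref{th:main}, enlarge $H_1$ and $N$ so that $\dv h\ge H$ and all $hs_i$ are regular. Then the $hs_i$ form a basis.
\end{proof}

\subsection{Open questions}

Our proofs give no explicit bound on the orders of $h$ and the $R_i$. We have treated finite transformations only in setting (M), so groups of Lie--B\"acklund automorphisms in setting (A) are not covered. Nor do our results decide the question left aside in \cite[Section 4.2]{KS}, whether the equi-affine relative invariants of plane curves up to a given order form a finitely generated algebra without localization.

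\begin{thebibliography}{99}

\bibitem{Bed} L.~Bedratyuk, \emph{Polynomial joint first-order differential projective invariants}, arXiv:2608.30016 (2026).

\bibitem{BLLM} J.~Bell, S.~Launois, O.~Le\'on S\'anchez, R.~Moosa, \emph{Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. \textbf{19} (2017), 2019--2049.

\bibitem{BMT} J.~Bell, R.~Moosa, A.~Topaz, \emph{Invariant hypersurfaces}, arXiv:1812.08346.

\bibitem{Del} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser (1990), 111--195.

\bibitem{DM} P.~Deligne, J.~Milne, \emph{Tannakian categories}, Lecture Notes in Math. \textbf{900}, Springer (1982), 101--228.

\bibitem{FO} M.~Fels, P.~Olver, \emph{On relative invariants}, Math. Ann. \textbf{308} (1997), 701--732.

\bibitem{FM} J.~Freitag, R.~Moosa, \emph{Finiteness theorems on hypersurfaces in partial differential-algebraic geometry}, Adv. Math. \textbf{314} (2017), 726--755.

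\bibitem{Gir} J.\,M.~Giral, \emph{Krull dimension, transcendence degree and subalgebras of finitely generated algebras}, Arch. Math. \textbf{36} (1981), 305--312.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Hypersurfaces solutions d'une \'equation de Pfaff analytique}, Math. Ann. \textbf{232} (1978), 239--245.

\bibitem{Kol} E.~Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press (1973).

\bibitem{K} B.~Kruglikov, \emph{On radicals in differential invariants: global theory vs moving frames}, arXiv:2609.04080 (2026).

\bibitem{KL} B.~Kruglikov, V.~Lychagin, \emph{Global Lie--Tresse theorem}, Selecta Math. \textbf{22} (2016), 1357--1411; arXiv:1111.5480.

\bibitem{KS2} B.~Kruglikov, E.~Schneider, \emph{Invariant divisors and equivariant line bundles}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{KS} B.~Kruglikov, E.~Schneider, \emph{Scalar relative differential invariants}, arXiv:2604.15473 (2026).

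\bibitem{Kum} A.~Kumpera, \emph{Invariants diff\'erentiels d'un pseudogroupe de Lie I, II}, J. Differential Geom. \textbf{10} (1975), 289--416.

\bibitem{OP} P.~Olver, J.~Pohjanpelto, \emph{Differential invariant algebras of Lie pseudo-groups}, Adv. Math. \textbf{222} (2009), 1746--1792.

\bibitem{Ros} M.~Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem{Sei} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{Sei2} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Tr} A.~Tresse, \emph{Sur les invariants diff\'erentiels des groupes continus de transformations}, Acta Math. \textbf{18} (1894), 1--88.

\bibitem{Wr} D.~Wright, \emph{Abelian subgroups of $\mathrm{Aut}_k(k[X,Y])$ and applications to actions on the affine plane}, Illinois J. Math. \textbf{23} (1979), 579--634.

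\end{thebibliography}

\end{document}
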